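\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}
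\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Extension of sections with a nef twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We describe exactly which sections of an adjoint line bundle $k(K_X+S+A+\Delta)$ lift from the divisor $S$ to $X$, for a twist $A$ which need only be nef. The starting point is the extension theorem of Ein-Popa, \cite{ep} Theorem A, where $A$ is big and nef. That theorem becomes false if bigness is simply dropped. We show that bigness can be traded for the pseudo-effectivity of the untwisted divisor $K_X+S+\Delta$, and that this threshold is sharp. Working over $\CC$, we prove the following.

\begin{theoremalpha}\label{main}
Let $(X,S+\Delta)$ be a projective plt pair, where $S$ is a prime divisor and $\Delta$ is an effective $\QQ$-divisor with $[\Delta]=0$. Let $A$ be a nef $\QQ$-divisor, and $k\ge 2$ an integer such that $M=k(K_X+S+A+\Delta)$ is Cartier and pseudo-effective. Assume that at least one of the following holds:
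\begin{itemize}
\item[(a)] $K_X+S+\Delta$ is pseudo-effective.
\item[(b)] $A$ is abundant.
\item[(c)] $A+M$ is big.
\end{itemize}
Then a nonzero section $u$ is in the image of the restriction map
$$H^0(X,\OO_X(M))\lra H^0(S,\OO_S(M_S))$$
if and only if it satisfies both of the following conditions:
\begin{itemize}
\item[(i)] $\ord_F(u)\ge \min\{k(1-\ld(F;S,\Delta_S)),\ \sigma_F(M)\}$ for every prime divisor $F$ over $S$.
\item[(ii)] $u$ has the same value at the two points of $C\cap S$, for every fiber $C$ of a conic structure.
\end{itemize}
\end{theoremalpha}

The notation is as follows. The different $\Delta_S$ is given by $K_S+\Delta_S=(K_X+S+\Delta)_{|S}$, and $\ld$ is the log-discrepancy. For a pseudo-effective $\QQ$-Cartier divisor $D$ we set
$$\sigma_F(D):=\sup_{H}\ \inf\{\ord_F(\Gamma_S)~|~0\le \Gamma\sim_{\QQ}D+H,\ S\not\subset\Supp(\Gamma)\},$$
where $H$ runs over the ample $\QQ$-divisors on $X$, and $\inf\emptyset=\infty$. This number is $0$ if the center of $F$ is not contained in the restricted base locus $\BB_{-}(D)$. Condition (i) concerns only the finitely many $F$ with $\ld(F;S,\Delta_S)<1$.

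A \emph{conic structure} is a smooth proper morphism $U\to V$, defined on a dense smooth open set $U\subset X\setminus\Supp(\Delta)$, whose fibers $C\cong\PP^1$ meet $S$ transversally in exactly two points and satisfy $A\cdot C=0$. The line bundle $\OO_C(M)$ is then trivial, so (ii) makes sense. There are no conic structures if $X$ is not uniruled, or if $A+M$ is big.

\begin{corollaryalpha}\label{transversal}
In the setting of Theorem \ref{main}, assume that there is no conic structure, and that $\BB_{-}(M)$ contains no irreducible closed subset $W\subsetneq S$ whose generic point $\mu_W$ satisfies $\mld(\mu_W;S,\Delta_S)<1$. (The latter holds if $M$ is nef.) Then
$$H^0(X,\OO_X(mM))\lra H^0(S,\OO_S(mM_S))$$
is surjective for all $m\ge 1$.
\end{corollaryalpha}
\begin{proof}
We have $\sigma_F(mM)=0$ whenever $\ld(F;S,\Delta_S)<1$. Apply Theorem \ref{main} with $mk$ in place of $k$.
\end{proof}

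Since $\mld(\mu_W;X,S+\Delta)\le\mld(\mu_W;S,\Delta_S)$, the case when $A$ is big recovers the theorem of Ein-Popa. (For $k=1$ see Proposition \ref{big}.) Their assumptions that $S$ is Cartier and $S\not\subseteq\BB_{+}(A)$ are not needed, and neither is any condition on centers outside $S$. The main new case, however, is (a), where nothing is asked of $A$ beyond nefness. It is already of interest for smooth varieties and $\Delta=0$.

\begin{corollaryalpha}\label{smooth}
Let $S$ be a smooth irreducible divisor on a smooth projective variety $X$, with $K_X+S$ pseudo-effective. Assume that no open subset of $X$ is a $\PP^1$-fibration having $S$ as a bisection. Then for every nef Cartier divisor $N$ and every $k\ge 2$ the map
$$H^0(X,\OO_X(k(K_X+S)+N))\lra H^0(S,\OO_S(kK_S+N_S))$$
is surjective. In particular this holds whenever $X$ is not uniruled.
\end{corollaryalpha}
\begin{proof}
Take $A=\frac1kN$, and note that all log-discrepancies of $(S,0)$ are at least $1$.
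\end{proof}

The proof also gives a basepoint-free theorem with no bigness assumption.

\begin{corollaryalpha}\label{bpf}
Let $(X,S+\Delta)$ be a pair as in Theorem \ref{main}, with $K_X+S+\Delta$ pseudo-effective. Let $A$ be a nef $\QQ$-divisor such that $D=K_X+S+A+\Delta$ is nef. If $\kappa(S,D_S)\ge 0$, then $D$ is abundant. If $D_S$ is semiample, then so is $D$.
\end{corollaryalpha}

The examples in \S6 show that the hypotheses of Theorem \ref{main} are needed. Most importantly, for every $\epsilon>0$ the conclusion fails for some pair, of dimension depending on $\epsilon$, with $A$ and $M$ nef and $K_X+(1+\epsilon)S+\Delta$ pseudo-effective. It also fails for $k=1$, and when $S$ is one component of the boundary of a dlt pair.

Let us compare with earlier work. Vanishing conditions like (i) are due to Hacon-M$^c$Kernan, \cite{hm} Theorem 6.3, where $A$ is ample; see also Berndtsson-P\u aun \cite{bp} and \cite{ep} \S7. Condition (ii) is familiar from Fujino's admissible sections \cite{fujino1}. For $A=0$, Demailly-Hacon-P\u aun \cite{dhp} proved extension under a hypothesis on the support of an effective adjoint divisor, later weakened by Chan-Choi \cite{cc}. Recently Cao-P\u aun \cite{cp} proved extension from the reduced boundary of a dlt pair $(X,B)$ with $K_X+B$ nef and $K_X+(1-\epsilon)B$ pseudo-effective, and Li-Wang-Zhou-Zhu \cite{lwzz} proved the dlt extension conjecture of \cite{dhp}, even for K\"ahler pairs. These last results have no twist. Twists are allowed by Takayama \cite{takayama} and Varolin \cite{varolin}, but they have to be big or to carry suitable semipositive metrics, and a nef divisor may have no such metric (\cite{dps} Example 1.7). Corollary \ref{dlt} below adds an arbitrary nef twist to the theorem of Cao-P\u aun as well.

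We rely on three theorems from recent preprints of OpenAI, recalled in Theorem \ref{inputs}: log abundance, the existence of minimal models for generalized pairs, and the Generalised Abundance conjecture of Lazi\'c-Peternell for klt pairs. Case (c) of Theorem \ref{main}, all of \S3, and the examples are independent of these.

It is known that abundance leads to extension through Koll\'ar's injectivity theorem (cf. \cite{fg} \S5). The obstacle here is that Generalised Abundance is false for plt pairs, as the plane blown up at nine very general points of a smooth cubic shows. We prove in \S4 that a single section on $S$ restores it. The argument reduces to Calabi-Yau pairs and divisors numerically proportional to $S$, using pseudo-effective thresholds as in \cite{dhp} \S8 and \cite{lp}. That case is treated in \S3, by lifting sections through the infinitesimal neighborhoods of $S$. The idea of killing such obstructions by the Hodge theory of a root of the given section is due to Levine \cite{levine}, for fibers of smooth families. Related lifting results are found in \cite{kawamata} and \cite{oai4}, where it is the adjoint divisor that is supported on the boundary, and in \cite{harbourne} for rational surfaces. Theorem \ref{main} is proved in \S5.

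\section{Nef divisors and minimal models}

Varieties are normal and projective, and divisors have rational coefficients, unless stated otherwise. In a plt pair $(X,S+\Delta)$ the divisor $S$ is always the reduced part of the boundary. In \S\S2--4 it may be empty or reducible; its components are normal and disjoint. By a \emph{Calabi-Yau pair} we mean a $\QQ$-factorial plt pair with $K_X+S+\Delta\sim_{\QQ}0$.

A $\QQ$-Cartier divisor is identified with its pull-backs to higher birational models, and divisors on different models are compared on a common resolution. For pseudo-effective divisors we write $D\preceq D'$ if $cD'-D$ is pseudo-effective for some $c>0$, and $D\approx D'$ if $D\preceq D'\preceq D$.

\subsection*{Numerically abundant divisors.}
For a nef divisor $L$, let $\nu(L)$ be its numerical dimension, and $n(L)\ge\nu(L)$ the dimension of the base of its nef reduction \cite{nefred}. Thus $n(L)$ is the smallest codimension of a subvariety through a very general point on which $L$ is numerically trivial. We call $L$ \emph{numerically abundant} if $n(L)=\nu(L)$. Nef and abundant divisors have this property.

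\begin{lemma}\label{abundant}
Let $L$ and $L'$ be nef divisors on $X$.

\noindent
(1) $L$ is numerically abundant if and only if there are a resolution $Y\to X$ and a fibration $g:Y\to Z$ such that $L\equiv g^*H$, with $H$ big and nef.

\noindent
(2) If $L\approx L'$, then $L$ is numerically abundant if and only if $L'$ is. The same is true for $L$ and $f^*L$, where $f:X'\to X$ is any surjective morphism.

\noindent
(3) Let $g:X\to Z$ be a fibration, and $H$ an ample divisor on $Z$ with $g^*H\preceq L$. If $L_F$ is numerically abundant for a very general fiber $F$, then so is $L$.
\end{lemma}
\begin{proof}
(1) If $L\equiv g^*H$, then $n(L)\le\dim Z=\nu(L)$. For the converse, \cite{lp} Lemma 3.1 says that a nef divisor which is numerically trivial on the general fiber of a fibration is numerically a pull-back, after birational modifications of the total space and the base. Apply this to the nef reduction.

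(2) If $L\preceq L'$, then $\nu(L)\le\nu(L')$, by intersecting $cL'-L$ with products of nef classes. Also $n(L)\le n(L')$, since $cL'-L$ stays pseudo-effective on subvarieties through a very general point. Pull-back by $f$ preserves $\nu$. It preserves $n$ because taking images or preimages of subvarieties through very general points does not increase the codimension.

(3) We have $n(L)\le\dim Z+n(L_F)=\dim Z+\nu(L_F)\le\nu(L+g^*H)=\nu(L)$.
\end{proof}

\subsection*{Zariski decompositions.}
A pseudo-effective divisor $D$ \emph{has a Zariski decomposition} if, on some resolution, Nakayama's negative part $N(D):=N_\sigma(D)$ is rational and $P(D):=D-N(D)$ is nef. Both parts are then compatible with pull-back to higher models. We use the following standard facts (cf. \cite{nakayama} Chapter III and \cite{lp} \S2).
\begin{itemize}
\item[(Z1)] If $D\equiv L+E$ with $L$ nef and $E$ effective, then $N(D)\le E$.
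\item[(Z2)] If $L$ is nef and $L\preceq D$, then $L\preceq P(D)$. Indeed, $N_\sigma(cD)\le N_\sigma(cD-L)$. In particular $D\approx D'$ implies $P(D)\approx P(D')$.
\item[(Z3)] If $f:Y\to X$ is birational, $D$ is a divisor on $X$, and $E\ge0$ is $f$-exceptional, then $P(D+E)=P(D)$ and $N(D+E)=N(D)+E$.
\end{itemize}

\subsection*{Minimal models.}
We refer to \cite{bz} \S4 for generalized pairs. The nef part of such a pair is a nef divisor on some birational model.

\begin{theorem}\label{inputs}
(1) {\rm(\cite{oai1}; see also \cite{hjl} Theorem 1.1.)} If $(X,B)$ is a log-canonical pair with $K_X+B$ nef, then $K_X+B$ is semiample.

\noindent
(2) {\rm(\cite{oai2}.)} A generalized log-canonical pair whose adjoint divisor is pseudo-effective has a minimal model.

\noindent
(3) {\rm(\cite{oai3}.)} If $(X,B)$ is klt, $K_X+B$ is pseudo-effective, and $L$ and $K_X+B+L$ are nef, then $K_X+B+L$ is numerically equivalent to a semiample divisor.
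\end{theorem}

By (2) and \cite{tx} Theorem A, a $\QQ$-factorial generalized plt pair with pseudo-effective adjoint divisor $D$ admits a terminating MMP $X\dashrightarrow X'$. Hence $D$ has a Zariski decomposition: $P(D)$ is the adjoint divisor on $X'$, while $N(D)$ is exceptional over $X'$ and contains every contracted divisor. If a plt pair is not $\QQ$-factorial, we start the MMP from a small $\QQ$-factorialization \cite{bchm}.

\begin{lemma}\label{mfs}
Let $(X,\Delta)$, with some nef part, be a $\QQ$-factorial generalized klt pair with adjoint divisor $D$. Let $R$ be a nef divisor on $X$ such that $D+tR$ is not pseudo-effective for any $t>0$. Then there is a $D$-MMP $X\dashrightarrow X'$, ending with a Mori fiber space $X'\to W$, all of whose extremal rays are $R$-trivial. In particular $(X',\Delta')$ is klt, and $R$ is $\QQ$-linearly equivalent to the pull-back of a nef divisor on $W$.
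\end{lemma}
\begin{proof}
We may assume that $R$ is Cartier. Fix $t>2\dim X$ and run a $(D+tR)$-MMP with scaling, which ends with a Mori fiber space by \cite{bz} Lemma 4.4. By the bound on the length of extremal rays each ray is $R$-trivial, so $R$ stays nef and Cartier at every step.
\end{proof}

Finally, we recall the form of Koll\'ar's theorems that we need.

\begin{theorem}[\cite{kollar} Theorem 10.19]\label{injectivity}
Let $g:Y\to Z$ be a surjective morphism with $Y$ smooth. Let $E$ be an integral divisor with $E\equiv K_Y+\Phi+g^*H$, where $(Y,\Phi)$ is klt and $H$ is $\QQ$-Cartier. Then all $R^ig_*\OO_Y(E)$ are torsion-free. If $H$ is big and nef, and $T$ is an effective integral divisor not dominating $Z$, then all the maps $H^i(Y,\OO_Y(E))\to H^i(Y,\OO_Y(E+T))$ are injective.
\end{theorem}

\section{Lifting on Calabi-Yau pairs}

This section is devoted to the following lifting statement. We work in the classical topology, using GAGA for coherent sheaves on projective varieties.

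\begin{theorem}\label{lifting}
Let $(X,S+\Delta)$ be a Calabi-Yau pair, and $M$ a Cartier divisor with $M\equiv mS$ for a positive integer $m$. If $\OO_S(M_S)$ is globally generated, then $H^0(X,\OO_X(M))\to H^0(S,\OO_S(M_S))$ is surjective.
\end{theorem}

\subsection*{Two facts about local systems.}
Let $V$ be a variety of dimension $d$, and $\LL$ a unitary local system of rank one on a dense smooth Zariski open set $V^\circ$. Choose a resolution $\pi:V'\to V$ which is an isomorphism over $V^\circ$, such that $\Sigma=V'\setminus V^\circ$ is a simple normal crossings (SNC) divisor. Let $\mathcal L$ be Deligne's extension of $\LL\otimes\OO_{V^\circ}$ with residues in $[0,1)$. Its sections are those which are locally bounded in the flat norm. We call
$$\EE(\LL):=\pi_*(\omega_{V'}(\Sigma)\otimes\mathcal L)$$
the sheaf of $\LL$-valued $d$-forms with at most logarithmic poles.

\begin{lemma}\label{hodge}
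The composition
$$H^1(V,\EE(\LL))\lra H^1(V^\circ,\omega_{V^\circ}\otimes\LL)\lra H^{d+1}(V^\circ,\LL)$$
is injective.
\end{lemma}
\begin{proof}
By the Leray spectral sequence, the first group injects into $H^1(V',\omega_{V'}(\Sigma)\otimes\mathcal L)$. This injects into $H^{d+1}(V^\circ,\LL)$, since the spectral sequence
$$H^q(V',\Omega^p_{V'}(\log\Sigma)\otimes\mathcal L)\Rightarrow H^{p+q}(V^\circ,\LL)$$
degenerates at $E_1$ for unitary local systems \cite{timmerscheidt}.
\end{proof}

Now let $(X,S)$ be a $\QQ$-factorial plt pair, with $\dim S=d$. On a local index-one cover for $S$, the preimage of $S$ is a normal Cartier divisor, and the cover is smooth wherever this divisor is. So there is a Zariski open set $S^*\subset S$, smooth and with complement of codimension at least two, along which $(X,S)$ is locally the quotient of a smooth pair $(\tilde X,\tilde S)$ by a finite group acting freely in codimension one. We call $(\tilde X,\tilde S)$ a \emph{chart}. The residue identifies $\omega_S$ with the subsheaf $\omega_X(S)/\omega_X$ of $\omega_X(*S)/\omega_X$, where $*S$ allows poles of any order.

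\begin{lemma}\label{residue}
For a local system $\LL$ on an open set $S^\circ\subset S^*$, the map $H^1(S^\circ,\omega_S\otimes\LL)\to H^{d+1}(S^\circ,\LL)$ factors through $H^1(S^\circ,(\omega_X(*S)/\omega_X)\otimes_{\CC}\LL)$.
\end{lemma}
\begin{proof}
Let $\mathcal K^p=\Omega_X^{[p+1]}(*S)/\Omega_X^{[p+1]}$, where brackets denote reflexive differentials. This is a complex of sheaves on $S^\circ$, with last term $\mathcal K^d=\omega_X(*S)/\omega_X$. On a chart, $\Omega^\bullet_{\tilde X}(\log\tilde S)\subset\Omega^\bullet_{\tilde X}(*\tilde S)$ is a quasi-isomorphism. Divide by $\Omega^\bullet_{\tilde X}$ and take invariants. Since the invariant forms on $\tilde S$ are the forms on $S$, the inverse of the residue gives a quasi-isomorphism $\Omega_S^\bullet\to\mathcal K^\bullet$. So $\mathcal K^\bullet\otimes\LL$ computes the cohomology of $\LL$, and $\omega_S[-d]\to\mathcal K^\bullet$ factors through $\mathcal K^d[-d]$.
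\end{proof}

\subsection*{Proof of Theorem \ref{lifting}.}
It is enough to lift a general section $u$. Then $(S,\Delta_S+c\dv(u))$ is klt for all $0\le c<1$. Set $\FF_j:=\OO_X(M-jS)$, so that $u$ is a section of $\FF_0/\FF_1$. In Steps 1--3 we lift $u$ to $\FF_0/\FF_m$, and in Step 4 to $\FF_0$.

\step{1}
Suppose that $u$ has been lifted to a section $u_j$ of $\FF_0/\FF_j$, where $1\le j<m$. The obstruction to lifting $u_j$ to $\FF_0/\FF_{j+1}$ is a class
$$o\in H^1(S,\GG),\qquad \GG:=\FF_j/\FF_{j+1}.$$
The $\FF_i$ are Cohen-Macaulay by \cite{km} Corollary 5.25. Hence $\GG$ is a Cohen-Macaulay $\OO_S$-module of rank one, and in particular it is reflexive.

We attach a local system to $u$. Put $\lambda:=j/m\in(0,1)$ and $\NN:=\OO_X(M-K_X-(j+1)S)$. The class of $\NN$ is numerically $(1-\lambda)M+\Delta$, so for a sufficiently divisible $r$ we can fix an isomorphism
\begin{equation}\label{root}
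\NN^{[r]}\cong\OO_X(r(1-\lambda)M+r\Delta)\otimes Q,\qquad Q\in{\rm Pic}^0(X).
\end{equation}
As $X$ has rational singularities, $Q$ comes from the Albanese variety, and so it has a flat unitary structure. Let $\delta$ be the canonical section of $\OO_X(r\Delta)$.

Let $S^\circ\subset S^*$ be the open set where $\NN$ is invertible and neither $u$ nor $\delta$ vanishes. Consider the local generators $e$ of $\NN_{|S^\circ}$ such that
$$e^r=u^{r(1-\lambda)}\,\delta\, q$$
for some flat local section $q$ of $Q$ of norm one. Any two differ by a constant of absolute value one. They therefore span a unitary local system $\LL$, with $\LL\otimes\OO_{S^\circ}=\NN_{|S^\circ}$. Near $S^\circ$ we have $\FF_i=\omega_X((j+1-i)S)\otimes\NN$ for all $i$, hence
$$\GG_{|S^\circ}=(\omega_X(S)/\omega_X)\otimes\NN=\omega_{S^\circ}\otimes\LL.$$

\step{2}
We claim that this identification extends to an equality $\GG=\EE(\LL)$ on $S$.

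Let $\Gamma=\Delta_S+(1-\lambda)\dv(u)$. If $s$ is a local section of $\FF_j$, then by (\ref{root}) $s^r$ is a section of $\OO_X(r(K_X+S+\Delta)+r(1-\lambda)M)\otimes Q$. Restricting it to $S$ and dividing by $u^{r(1-\lambda)}q$ gives a section of $\OO_S(r(K_S+\Gamma))$. Over $S^\circ$ this is the $r$-th power of the $d$-form $s/e$. Since $(S,\Gamma)$ is klt, that form has at most logarithmic poles on a resolution. So $\GG\subseteq\EE(\LL)$.

As $\GG$ is reflexive and $\EE(\LL)$ is torsion-free, it remains to compare them at a general point of a prime divisor $F\subset S\setminus S^\circ$. Take a chart there whose group fixes pointwise the preimage $\tilde F=(x=0)\subset\tilde S$ of $F$. Let $\xi$ generate the reflexive pull-back $\tilde\NN$ of $\NN$, which is a line bundle. Then $\GG$ consists of the invariant sections of $\omega_{\tilde S}\otimes\tilde\NN$.

By the definition of $e$, the flat norm of $\xi$ is comparable to $|x|^{-\gamma}$, where $\gamma$ is the coefficient of $\tilde F$ in the crepant pull-back of $(S,\Gamma)$ to $\tilde S$. This pull-back is the sum of the pull-backs of $\Delta$ and of $(1-\lambda)\dv(u)$, and it is klt, so $0\le\gamma<1$. A section of $\EE(\LL)$ pulls back to an invariant section $\varphi\,dx\wedge dz\otimes\xi$, where $z$ stands for the other coordinates, with
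$$|\varphi|\cdot|x|^{-\gamma}=O(|x|^{-1}).$$
So $\varphi$ is holomorphic, unless $\gamma=0$ and $\varphi$ has a simple pole. In that case the residue along $\tilde F$ is a nonzero invariant section of $\omega_{\tilde F}\otimes\tilde\NN$. The group then acts trivially on the fibers of $\tilde\NN$ over $\tilde F$, so $\NN$ is invertible at the general point of $F$. Together with $\gamma=0$ this says that $F$ meets $S^\circ$, a contradiction. The claim follows.

\step{3}
We show that $o=0$. Near a point of $S^\circ$, let $v$ be a section of $\FF_0$ lifting $u_j$. For $e$ and $q$ as in Step 1, there is a unique germ of a generator $e_v$ of $\NN$ on $X$ which restricts to $e$ and satisfies $e_v^r=v^{r(1-\lambda)}\delta q$. Define
$$\eta(v):=(v/e_v)\otimes e\ \in\ \omega_X((j+1)S)\otimes_{\CC}\LL.$$
This does not depend on the choice of $e$.

Since $v$ generates $\FF_0$, any other lift of $u_j$ has the form $v'=(1+w)v$ with $w\in\OO_X(-jS)$. Then $e_{v'}=(1+w)^{1-\lambda}e_v$, and so $\eta(v')=(1+w)^{\lambda}\eta(v)$. As $2j\ge j+1$, the form $w^2\eta(v)$ has no pole. Therefore
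\begin{equation}\label{coboundary}
\eta(v')-\eta(v)=\lambda\cdot\frac{v'-v}{e_v}\otimes e\qquad\text{modulo }\omega_X\otimes\LL.
\end{equation}
The right-hand side is $\lambda$ times the image of $v'-v$ in $\GG_{|S^\circ}$.

Now $o_{|S^\circ}$ is represented by the cocycle $(v_\beta-v_\alpha)$, where the $v_\alpha$ are local lifts of $u_j$. By (\ref{coboundary}), $\lambda$ times this cocycle becomes the coboundary of $(\eta(v_\alpha))$ in $(\omega_X(*S)/\omega_X)\otimes\LL$. Since $\lambda\neq0$, Lemma \ref{residue} shows that $o$ maps to zero in $H^{d+1}(S^\circ,\LL)$. By Step 2 and Lemma \ref{hodge}, applied on each component of $S$, we get $o=0$.

\step{4}
By induction $u$ lifts to $\FF_0/\FF_m$, so it remains to show that $H^1(X,\FF_m)\to H^1(X,\FF_0)$ is injective. Let $X^\circ$ be the smooth locus of $X\setminus\Supp(S+\Delta)$. We have $M-mS-K_X\equiv S+\Delta$. As in Step 1, the $r$-th roots of the canonical section of $r(S+\Delta)$, times flat unit sections of a bundle in ${\rm Pic}^0(X)$, define a unitary local system $\LL'$ on $X^\circ$ with $\FF_{m|X^\circ}=\omega_{X^\circ}\otimes\LL'$.

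Since $(X,S+\Delta)$ is log-canonical, $\FF_m\subseteq\EE(\LL')$ as in Step 2. Along a component of $S+\Delta$ with coefficient $b\in(0,1]$, a meromorphic section of $\FF_m$ of order $a\in\mathbf Z$ gives a form of order $a-b$, and $a-b\ge-1$ forces $a\ge0$. Hence $\FF_m=\EE(\LL')$. By Lemma \ref{hodge}, the map $H^1(X,\FF_m)\to H^1(X^\circ,\FF_m)$ is injective. It factors through $H^1(X,\FF_0)$, because $\FF_m=\FF_0$ on $X^\circ$. \qed

\section{Numerical abundance}

Here we prove that Generalised Abundance holds for a plt pair, in a birational form, as soon as there are sections on the reduced boundary.

\begin{definition}
A divisor $D$ with a Zariski decomposition is \emph{effective along $S$} if each component $T$ of the proper transform of $S$ satisfies $T\not\subset\Supp N(D)$ and $\kappa(T,P(D)_T)\ge0$. This does not depend on the resolution.
\end{definition}

\begin{theorem}\label{abundance}
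Let $(X,S+\Delta)$ be a plt pair with $K_X+S+\Delta$ pseudo-effective, and let $A$ be nef. If $D=K_X+S+A+\Delta$ is effective along $S$, then $P(D)$ is numerically abundant.
\end{theorem}

We begin with two lemmas which let us modify the divisor and the model while keeping the sections on $S$.

\begin{lemma}\label{monotone}
Let $D$ and $D'$ have Zariski decompositions. Suppose that $D'\sim_{\QQ}cD+E$ on some resolution, where $c\in\QQ_{>0}$ and $E\ge 0$ contains no component of the proper transform of $S$. If $D$ is effective along $S$, then so is $D'$.
\end{lemma}
\begin{proof}
By (Z1), $N(D')\le cN(D)+E$. So neither $N(D')$ nor the effective divisor $cN(D)+E-N(D')\sim_{\QQ}P(D')-cP(D)$ contains a component of $S$.
\end{proof}

We will twice use the following observation. The push-forward of a nef divisor to a $\QQ$-factorial model is nonnegative on every curve not contained in a fixed subset of codimension two. It is therefore nonnegative on the ray of any divisorial contraction.

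\begin{lemma}\label{transfer}
Let $X\dashrightarrow X_0$ be a birational contraction, with $X$ $\QQ$-factorial and $(X_0,S_0+\Delta_0)$ a Calabi-Yau pair. Let $D$ be a pseudo-effective divisor on $X$ such that $E\preceq D$ for every contracted prime divisor $E$. Let $P\preceq D$ be a nef divisor on a common resolution, effective along $S_0$. Then there is a Calabi-Yau pair $(X_1,S_1+\Delta_1)$, isomorphic to $(X_0,S_0+\Delta_0)$ in codimension one, on which the push-forward $L$ of $P$ is nef and effective along $S_1$. Moreover $P\preceq L\preceq D$.
\end{lemma}
\begin{proof}
For small $\epsilon>0$, the pair $(X_0,S_0+\Delta_0)$ with nef part $\epsilon P$ is generalized plt, and its adjoint divisor is $\QQ$-linearly equivalent to the push-forward of $\epsilon P$. Let $X_0\dashrightarrow X_1$ be a terminating MMP. By the observation above it consists of flips. It is crepant for $K_{X_0}+S_0+\Delta_0\sim_{\QQ}0$, so $(X_1,S_1+\Delta_1)$ is again a Calabi-Yau pair, and $L$ is nef.

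By the Negativity Lemma, $L=P+J$ on a common resolution, with $J\ge0$ exceptional over $X_1$. Hence $P\preceq L$, and $L$ is effective along $S_1$ by Lemma \ref{monotone}. The push-forward of $J$ to $X$ is supported on the contracted divisors, so the push-forward $L_X$ of $L$ satisfies $L_X\preceq D$. Finally $L\le L_X$, again by the Negativity Lemma.
\end{proof}

Call a pseudo-effective divisor $D$ \emph{rigid} if every semiample divisor $G\preceq D$, on any model, is numerically trivial. By Lemma \ref{abundant}(1), the same then holds for every numerically abundant nef divisor $G\preceq D$.

\begin{proposition}\label{cy}
Let $(X,S+\Delta)$ be a Calabi-Yau pair, and $L$ a nef divisor on $X$ which is rigid and effective along $S$. Then $L\equiv0$.
\end{proposition}
\begin{proof}
If $S=0$, this follows from Theorem \ref{inputs}(3). Assume that $S\ne0$, and let $\tau\ge0$ be the largest real number such that $R:=L-\tau S$ is pseudo-effective.

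\step{1}
The number $\tau$ is rational. Indeed, if $\tau>0$, then $t_0=1/\tau$ is the smallest $t$ for which $K_X+\Delta+tL\equiv tL-S$ is pseudo-effective. Choose rational numbers $t_i$ increasing strictly to $t_0$. An MMP for $(X,\Delta)$ with nef part $t_iL$ ends with a Mori fiber space $X_i\to W_i$. There is a rational $t_i'\in(t_i,t_0]$ such that the push-forward of $K_X+\Delta+t_i'L$ is numerically trivial over $W_i$. By the ACC for generalized log-canonical thresholds, \cite{bz} Theorem 1.5, the pair on $X_i$ with nef part $t_i'L$ is generalized log-canonical for large $i$. The global ACC, \cite{bz} Theorem 1.6, applied to the general fibers, shows that $(t_i')$ has no strictly increasing subsequence. So $t_i'=t_0$ for large $i$.

\step{2}
For small $\epsilon>0$ we have $\epsilon R\sim_{\QQ}K_X+(1-\epsilon\tau)S+\Delta+\epsilon L$, so there is a terminating $R$-MMP $X\dashrightarrow X_0$. We claim that every pair occurring in it is a Calabi-Yau pair. All the steps are crepant for $K_X+S+\Delta$, so it suffices to check inductively that no component $T$ of $S$ is contracted. Suppose one is, and let $C$ span the ray. Then $T\cdot C<0$. The other components of $S$ are disjoint from $T$ on the current model, so $S\cdot C<0$. Hence the push-forward of $L=R+\tau S$ is negative on $C$, contrary to the observation above.

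\step{3}
The nef divisor $R_0=P(R)$ on $X_0$ is numerically trivial. To see this, note that for small $\epsilon>0$ each step of $X\dashrightarrow X_0$ is also $(R-\epsilon S)$-negative. By the choice of $\tau$, the divisor $R_0-\epsilon S_0$ is then not pseudo-effective. Thus $K_{X_0}+\Delta_0+tR_0\equiv tR_0-S_0$ is not pseudo-effective for any $t>0$.

Lemma \ref{mfs} gives a Mori fiber space $X'\to W$ for $(X_0,\Delta_0)$ such that $R_0$ is the pull-back of a nef divisor $R_W$. The transform of $S_0$ is ample over $W$, so some component $T$ of $S_0$ dominates $W$. By adjunction $T$ carries a klt pair with $\QQ$-trivial adjoint divisor, so $R_{0|T}$ is numerically abundant by Theorem \ref{inputs}(3). By Lemma \ref{abundant}(2) the same is true of $R_W$, and then of $R_0$. Since $R_0\preceq L$ and $L$ is rigid, $R_0\equiv0$.

\step{4}
If $\tau=0$, then $L=R_0\equiv0$. Suppose that $\tau>0$. By Step 3, $L\equiv\tau S+N$, where $N$ is effective and its components are exactly the divisors contracted by $X\dashrightarrow X_0$. So Lemma \ref{transfer} applies with $D=P=L$. It gives a Calabi-Yau pair $(X_1,S_1+\Delta_1)$ and a nef divisor $L_1\preceq L$, effective along $S_1$, with $L_1\equiv\tau S_1\not\equiv0$.

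On each component of $S_1$, a small multiple of $L_1$ is $\QQ$-linearly equivalent to a klt adjoint divisor, so $L_{1|S_1}$ is semiample by Theorem \ref{inputs}(1). By Theorem \ref{lifting}, some multiple of $L_1$ is linearly equivalent to an effective divisor $E$ containing no component of $S_1$. For small $\epsilon>0$ the pair $(X_1,S_1+\Delta_1+\epsilon E)$ is plt, so $L_1$ is semiample by Theorem \ref{inputs}(1). This contradicts the rigidity of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abundance}]
We use induction on $\dim X$. By (Z3) we may replace $X$ by any log-resolution, taking as boundary the effective part of the crepant pull-back of $S+\Delta$.

Suppose first that $D$ is not rigid. We may then assume that there are a fibration $g:X\to Z$ with $\dim Z>0$, and an ample Cartier divisor $H$ on $Z$, such that $g^*H\preceq D$. Set $D'=D+cg^*H$, with $c>2\dim X$ an integer. Then $D'\approx D$, and $D'$ is effective along $S$ by Lemma \ref{monotone}.

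By the bound on the length of extremal rays, a terminating $D'$-MMP $X\dashrightarrow X'$ takes place over $Z$. On a very general fiber $F$ of a common resolution, $P(D')_F$ is pulled back from the fiber of $X'$, and $N(D')_F$ is exceptional over it. By (Z3) these form the Zariski decomposition of $D_F$. So the hypotheses of the theorem hold on the very general fiber of $g$, and $P(D')_F$ is numerically abundant by induction. By (Z2) we have $g^*H\preceq P(D')\approx P(D)$, and we conclude by Lemma \ref{abundant}(3) and (2).

Suppose now that $D$ is rigid. Write $K=K_X+S+\Delta$, and let $X\dashrightarrow X_0$ be a terminating $K$-MMP. The divisor $P(K)\preceq D$ is semiample by Theorem \ref{inputs}(1), hence $\QQ$-trivial. So $(X_0,S_0+\Delta_0)$ is a Calabi-Yau pair, and every contracted divisor $E$ satisfies $E\preceq K\preceq D$. Lemma \ref{transfer}, applied to $P(D)$, gives a nef divisor $L$ on a Calabi-Yau pair, effective along the reduced boundary, with $P(D)\preceq L\preceq D$. Then $L$ is rigid, so $L\equiv0$ by Proposition \ref{cy}. Hence $P(D)\equiv0$.
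\end{proof}

\section{Extension theorems}

We return to the notation of Theorem \ref{main}, and write
$$K:=K_X+S+\Delta,\qquad D:=K+A,\qquad \Lambda:=(k-1)D+A,$$
so that $M=kD=K+\Lambda$. On a log-resolution $f:Y\to X$ we write $f^*K=K_Y+T+B$, where $T$ is the proper transform of $S$. The coefficients of $B$ are less than $1$, and the negative ones belong to exceptional divisors.

\subsection*{The vanishing condition.}
Condition (i) only involves finitely many divisors, but it forces vanishing along the whole negative part of $D$.

\begin{lemma}\label{vanishing}
Assume that $D$ is pseudo-effective. Let $Z\sim_{\QQ}D_S$ be an effective divisor on $S$ such that
$$\ord_F(Z)\ge\min\{1-\ld(F;S,\Delta_S),\ \sigma_F(D)\}$$
for every prime divisor $F$ over $S$. Then, on a sufficiently high log-resolution, $T\not\subset\Supp N(D)$ and the pull-back of $Z$ satisfies $Z\ge N(D)_T$. In particular $D$ is effective along $S$.
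\end{lemma}
\begin{proof}
Let $X_0\dashrightarrow\cdots\dashrightarrow X_l$ be a terminating $D$-MMP, starting from a small $\QQ$-factorialization of $X$, and let $Y$ dominate all the $X_i$. A subscript $i$ denotes push-forward to $X_i$. On $Y$ we have $D=D_i+N_i$, where $0=N_0\le\cdots\le N_l=N(D)$. Assuming that $S$ has not been contracted on $X_i$, we show that $Z\ge N_{i|T}$. Then $D_{i|S_i}$ is $\QQ$-effective, so the next step cannot contract $S_i$, and the lemma follows by induction.

The divisor $Z-N_{i|T}$ is numerically trivial over $S_i$. By the Negativity Lemma, it is enough to consider its coefficient along a prime divisor $F\subset T$ which is not exceptional over $S_i$. Write $K_i=K_Y+T+B_i$. Since $A$ is nef we have $A_i\ge A$ on $Y$, so $N_i\le B-B_i$. The coefficient of $F$ in $B_{i|T}$ is a coefficient of the different on $S_i$, hence is nonnegative. Therefore
$$\ord_F(N_{i|T})\le\ord_F(B_T)=1-\ld(F;S,\Delta_S).$$
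On the other hand, if $H$ is ample on $X$, any effective $\Gamma\sim_{\QQ}D+\epsilon H$ satisfies $\Gamma\ge N_\sigma(D+\epsilon H)$ on $Y$, and the right-hand side tends to $N(D)\ge N_i$ as $\epsilon\to0$. So $\ord_F(N_{i|T})\le\sigma_F(D)$ as well. The hypothesis now gives $\ord_F(Z)\ge\ord_F(N_{i|T})$.
\end{proof}

\subsection*{The big case.}
Case (c) is covered by the general proof below. We first give a direct argument which avoids Theorem \ref{inputs}, and which also allows $k=1$ when $A$ is big.

\begin{proposition}\label{big}
Let $k\ge1$, and assume that $M$ is Cartier and pseudo-effective and that $\Lambda$ is big. Then every section $u$ satisfying (i) lifts to $X$.
\end{proposition}
\begin{proof}
Fix a log-resolution $Y$, and set $\Phi=\{B\}$ and $E=M-[B]-T\equiv K_Y+\Phi+\Lambda$. Since $-[B]$ is effective and exceptional, it suffices to lift $u$ from $T$ to a section of $E+T$. The obstruction lies in $H^1(Y,\OO_Y(E))$. Write $\Lambda\sim_{\QQ}H'+\Gamma$ on $Y$, with $H'$ ample and $\Gamma\ge0$. Choose a rational $c\in(0,1)$ such that $(Y,\Phi+c\Gamma)$ is klt, and put $\eta=c/k$.

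Let $H$ be a general very ample divisor on $X$, and $\epsilon>0$ rational. The divisor $D+\epsilon H$ is $\QQ$-linearly equivalent to the adjoint divisor of a klt pair with big boundary. By \cite{bchm} it has a terminating MMP, and its positive part is semiample. Apply Lemma \ref{vanishing} to it, with $Z=\frac1k\dv(u)+\epsilon H_S$. Since $H$ moves freely, we get $\dv(u)\ge kN(D+\epsilon H)_T$. So a general effective $\Theta\sim_{\QQ}D+\epsilon H$ on $Y$ does not contain $T$, and $u$ vanishes along the multiplier ideal $\JJ(T,\Phi_T+k\Theta_T)$. By the adjoint sequence of \cite{ep} \S2,
$$0\to\JJ(Y,\Phi+k\Theta)(-T)\to{\rm Adj}_T(Y,\Phi+k\Theta)\to\JJ(T,\Phi_T+k\Theta_T)\to0,$$
the obstruction comes from $H^1(Y,\OO_Y(E)\otimes\JJ(Y,\Phi+k\Theta))$.

Average the inequalities defining $\JJ(Y,\Phi+k\Theta)$ and $\JJ(Y,\Phi+c\Gamma)=\OO_Y$, with weights $\frac{k-1}{k}$ and $\frac1k$. This gives
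$$\JJ(Y,\Phi+k\Theta)\subseteq\JJ':=\JJ\big(Y,\Phi+(1-\eta)(k-1)\Theta+\eta\Gamma\big).$$
The divisor
$$\Lambda-(1-\eta)(k-1)\Theta-\eta\Gamma\equiv\eta H'+(1-\eta)\big(A-(k-1)\epsilon H\big)$$
is ample for small $\epsilon$. So $H^1(Y,\OO_Y(E)\otimes\JJ')=0$ by Nadel Vanishing, and the obstruction is zero.
\end{proof}

\subsection*{The general statement.}
We prove Theorem \ref{main} under a single weaker hypothesis in place of (a)--(c):
\begin{itemize}
\item[$(*)$] On some birational model of $X$ there is a semiample divisor $G\preceq A+M$ such that $K+G$ is pseudo-effective.
\end{itemize}
In case (a) take $G=0$, and in case (c) take $G$ sufficiently ample. In case (b) write $A\equiv g^*H$ as in Lemma \ref{abundant}(1), and take $G=g^*H'$ with $H'$ and $H'-H$ ample.

\medskip\noindent
{\bf Outline.}
In Step 1 we use condition (i) to remove the negative part of $\Lambda$. In Step 2 we show that its positive part $L$ is numerically abundant. Step 3 treats the case when $S$ is vertical for $L$, where injectivity applies. In the remaining case, Step 4 finds a Mori fiber space and computes the obstruction on its general fiber, which leads to condition (ii).

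\begin{proof}[Proof of Theorem \ref{main}]
If $u$ lifts, then $\ord_F(u)\ge\sigma_F(M)$ for all $F$, and the lift is constant on the fibers of any conic structure. So (i) and (ii) are necessary. Conversely, let $u\ne0$ satisfy (i) and (ii), and assume $(*)$.

\step{1}
Let $X'$ be the result of a terminating MMP for $\frac{1}{k-1}\Lambda=K+\frac{k}{k-1}A$, and let $S'\subset X'$ be the transform of $S$. Set $L=P(\Lambda)$ and $N=N(\Lambda)$. The following works on any sufficiently high log-resolution $Y$ on which $T+B+N$ has SNC support, and we will enlarge $Y$ when needed.

By (Z1) we have $N\le(k-1)N(D)$. Lemma \ref{vanishing}, applied to $Z=\frac1k\dv(u)$, shows that $N$ does not contain $T$ and that $\dv(u)\ge N_T$. Since $\dv(u)$ is integral and the coefficients of $B$ are less than $1$,
$$\dv(u)\ge\lceil N\rceil_T\ge[B+N]_T.$$
Set $\Phi=\{B+N\}$ and
\begin{equation}\label{adjoint}
E:=M-[B+N]-T\equiv K_Y+\Phi+L.
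\end{equation}
Then $u$ defines a section of $\OO_T(E+T)$. Moreover $E+T\le M-[B]$, so all sections of $\OO_Y(E+T)$ come from sections of $\OO_X(M)$. It therefore suffices to show that the image $o\in H^1(Y,\OO_Y(E))$ of $u$ under the connecting homomorphism is zero.

\step{2}
We show that $L$ is numerically abundant. Write $B=B^+-B^-$, with $B^+$ and $B^-$ effective and without common components. Choose $G$ in $(*)$ to be effective and general in its $\QQ$-linear equivalence class on $Y$. Then $(Y,T+B^++G)$ is plt, and its adjoint divisor $K'=K+B^-+G$ is pseudo-effective. The divisor
$$D':=K'+A=D+B^-+G$$
is effective along $T$, by Lemmas \ref{vanishing} and \ref{monotone}. So $P(D')$ is numerically abundant by Theorem \ref{abundance}.

Since $k\ge2$, we have $D\preceq\Lambda$ and $G\preceq\Lambda$. The two expressions for $D'$ show that each of $A$, $D$ and $B^-$ is $\preceq D'$. Hence $D'\approx\Lambda+B^-$, and $P(D')\approx L$ by (Z2) and (Z3). Now apply Lemma \ref{abundant}(2).

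\step{3}
Assume that $S'\preceq L$, so that also $T\preceq L$. By Step 2 we may assume that $L\equiv g^*H$, for a fibration $g:Y\to Z$ and a big and nef divisor $H$. As $L$ is numerically trivial on the fibers, $T$ does not dominate $Z$. By (\ref{adjoint}) and Theorem \ref{injectivity}, the map $H^1(Y,\OO_Y(E))\to H^1(Y,\OO_Y(E+T))$ is injective, so $o=0$.

\step{4}
Assume that $S'\not\preceq L$. The pair $(X',\Delta')$ with nef part $\frac{k}{k-1}A$ is generalized klt, with adjoint divisor $\frac{1}{k-1}L-S'$. Lemma \ref{mfs}, with $R=L$, gives a birational contraction $X'\dashrightarrow X''$ and a Mori fiber space $X''\to W$. Here $(X'',\Delta'')$ is klt, $L$ is pulled back from $W$, and $S''$ is ample over $W$. By (Z2) we have $A\preceq L$, so $A$ is numerically trivial on the general fiber. It follows that $K_{X''}+\Delta''\equiv-S''$ over $W$. We may assume that there are morphisms $p:Y\to X''$ and $h:Y\to W$.

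The divisor $N$ and the $f$-exceptional divisors are $p$-exceptional, so $p_*\Phi=\Delta''$. By (\ref{adjoint}), the Weil divisor $E''=p_*E$ is numerically equivalent to $K_{X''}+\Delta''$ over $W$, and
$$E-p^*E''=K_Y+\Phi-p^*(K_{X''}+\Delta'').$$
The right-hand side is exceptional, with coefficients greater than $-1$. So $p_*\OO_Y(E)=\OO_{X''}(E'')$, while the higher direct images are zero by Kawamata-Viehweg Vanishing.

Let $C$ be a general fiber of $X''\to W$. It is klt, and $-E''_C$ is an ample $\QQ$-Cartier Weil divisor. By Kawamata-Viehweg Vanishing and Serre duality, $H^i(C,\OO_C(E''_C))=0$ for $i<\dim C$. In particular $h_*\OO_Y(E)=0$, so that
$$H^1(Y,\OO_Y(E))=H^0(W,R^1h_*\OO_Y(E)).$$
By Theorem \ref{injectivity}, $R^1h_*\OO_Y(E)$ is torsion-free. Hence $o=0$ as soon as its image in $H^1(C,\OO_C(E''_C))$ is zero for general $C$.

This group vanishes unless $C\cong\PP^1$ and $E''\cdot C=-2+\Delta''\cdot C\le-2$. In that case $\Delta''\cdot C=0$ and $S''\cdot C=2$. The map $X''\dashrightarrow X$ is an open immersion outside a subset of codimension two, which the general $C$ avoids. So the general fibers form a conic structure on $X$, and $E+T=M$ near them. By (ii), the restriction of $u$ to $C\cap S$ extends to $C$. This says precisely that the image of $o$ is zero.
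\end{proof}

\subsection*{Applications.}

\begin{proof}[Proof of Corollary \ref{bpf}]
Choose $k\ge2$ such that $M=kD$ is Cartier and $M_S$ has a section $u\neq0$. As $M$ is nef, (i) holds. In the case of Step 3 above, $u$ lifts. In the case of Step 4, all the extremal rays involved are trivial for $L=(k-1)D+A$, hence for both of the nef divisors $D$ and $A$. Then $D$ is $\QQ$-linearly a pull-back from $W$, which is dominated by $S$. In both cases $\kappa(X,D)\ge0$. We also have $\kappa(X,K)\ge0$, by Theorem \ref{inputs}.

By Theorem \ref{abundance}, $D\equiv g^*H$ on some model, with $H$ big and nef on $Z$. We may assume that $g$ is equidimensional and $Z$ is smooth. Since $K\preceq D$, effective representatives of $D$ and of $K$ are vertical for $g$. By Zariski's lemma a nef vertical divisor is a pull-back from $Z$. Hence $D$ and the nef divisors $aD-K\approx D$, for rational $a>1$, are $\QQ$-linearly equivalent to pull-backs of big and nef divisors on $Z$. So they are abundant, all of numerical dimension $\dim Z$.

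For the last assertion we use \cite{fujino2} Theorem 1.1. It says that a nef divisor $D_1$ on a log-canonical pair with adjoint divisor $K$ is semiample, provided that $D_1-K$ is nef and abundant, that $\kappa(aD_1-K)\ge0$ and $\nu(aD_1-K)=\nu(D_1-K)$ for some $a>1$, and that $D_1$ is semiample on the non-klt locus. Take $D_1=2D$.
\end{proof}

Under a slightly stronger pseudo-effectivity assumption one can allow dlt pairs. The next statement is a twisted form of \cite{cp} Theorem 1.1. It needs only the klt case of Theorem \ref{abundance}, and so does not depend on \S3.

\begin{corollary}\label{dlt}
Let $(X,S+\Delta)$ be a $\QQ$-factorial dlt pair with reduced boundary $S$, such that $K_X+(1-\epsilon)S+\Delta$ is pseudo-effective for some rational $0<\epsilon<1$. Let $A$ be nef, and $k\ge2$ an integer such that $M=k(K_X+S+A+\Delta)$ is nef and Cartier. Then $H^i(X,\OO_X(M))\to H^i(S,\OO_S(M_S))$ is surjective for all $i\ge0$.
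\end{corollary}
\begin{proof}
Define $K$, $D$ and $\Lambda$ as before. Both $\Lambda$ and $D-\frac{\epsilon}{2}S$ are positive combinations of the pseudo-effective divisors $K-\epsilon S$, $S$ and $A$, so $S\preceq\Lambda\approx D-\frac\epsilon2S$. By Theorem \ref{abundance} for the klt pair $(X,(1-\frac\epsilon2)S+\Delta)$, the nef divisor $\Lambda$ is numerically abundant. So $\Lambda\equiv g^*H$ on a log-resolution $f:Y\to X$, with $H$ big and nef, and $f^*S$ is vertical for $g$.

Let $E=\lceil K_Y+f^*(M-S-K_X-\Delta)\rceil$. Since $(X,\Delta)$ is klt, $f_*\OO_Y(E)=\OO_X(M-S)$, and the higher direct images vanish. Choose $l>0$ with $lS$ Cartier. Theorem \ref{injectivity}, with $T=f^*(lS)$, shows that the maps $H^j(X,\OO_X(M-S))\to H^j(X,\OO_X(M+(l-1)S))$ are injective. They factor through $H^j(X,\OO_X(M))$, which gives the result.
\end{proof}

\section{Some examples}

On the ruled surface of \cite{dps} Example 1.7 one has $-K_X\sim2S$, with $S$ a nef section that does not move and has trivial normal bundle. Taking $A=2S$ shows that (a)--(c) cannot all be omitted. The following variant shows that the coefficient of $S$ in (a) is optimal.

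\begin{example}
Let $n\ge4$, and take coordinates $x_1,x_2,z_1,z_2,w_1,\ldots,w_{n-3}$ on $\PP^n$. Let the additive group act through the derivation $\partial=x_1\partial_{z_1}+x_2\partial_{z_2}$. Let $X$ be the $\PP^n$-bundle associated to the nontrivial torsor under this group over an elliptic curve. The underlying vector bundle is an iterated extension of trivial line bundles, so $\OO_X(1)$ is nef and $\omega_X=\OO_X(-n-1)$. The torsor has no nonconstant regular functions, so $H^0(X,\OO_X(k))$ is the space of forms of degree $k$ killed by $\partial$.

Let $F=x_1G_1+x_2G_2$, where $G_1$ and $G_2$ are general forms of degree $n-3$ in $x$ and $w$. Since $\partial F=0$, it defines a divisor $S\in|\OO_X(n-2)|$. The hypersurface $(F=0)\subset\PP^{n-2}$ is Fano, and its singularities are at worst products of a threefold node with a smooth germ. The fibers of $S$ are cones over it, so $S$ has canonical Gorenstein singularities, and $(X,S)$ is plt by inversion of adjunction. Moreover
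$$K_X+\Big(1+\frac{3}{n-2}\Big)S\sim_{\QQ}0.$$

Take $\Delta=0$ and $A=\OO_X(4)$, so that $M=\OO_X(k)$ is nef. There is no conic structure, because $A$ is positive on all rational curves. So (i) and (ii) hold for every section. For $k\ge n-2$, set
$$\varphi=(z_1G_1+z_2G_2)\,w_1^{k-n+2}.$$
Then $\partial\varphi=Fw_1^{k-n+2}$, so $\varphi$ is invariant modulo $F$ and defines a section of $\OO_S(M_S)$. A lift would be an invariant form $\varphi-F\psi$, and then $\partial\psi=w_1^{k-n+2}$. This is impossible, since the image of $\partial$ lies in the ideal $(x_1,x_2)$.
\end{example}

\begin{example}\label{cycle}
In case (a) the pair cannot be allowed to be dlt, with $[\Delta]\neq0$. Take a line and a smooth conic in $\PP^2$ meeting transversally, and blow up three very general points of the line and six of the conic. Let $S$ and $\Delta$ be the proper transforms, and $A=S+\Delta\sim-K_X$. Then $A$ is nef, and its restriction to the cycle $S+\Delta$ is numerically trivial but not torsion. So $|kA|$ consists of $k(S+\Delta)$ alone. The bundle $M=kA$ is trivial on $S\cong\PP^1$, but its nonzero sections there do not lift.
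\end{example}

\begin{remark}
For $k=1$ the theorem fails for a smooth curve $S$ of genus at least two on an abelian surface, with $A=\Delta=0$, as the cokernel of the restriction map is $H^1(X,\omega_X)\neq0$. Condition (ii) is not vacuous: for a smooth curve $S\subset\PP^1\times\PP^1$ of bidegree $(2,b)$ with $b\ge3$, it excludes some sections of $kK_S$ for every $k\ge3$. The example in \cite{ep} \S5 shows that $M$ has to be assumed pseudo-effective, even when $A$ is ample.
\end{remark}

\begin{remark}
Example \ref{cycle} concerns one component of a reducible boundary. For the whole reduced boundary $S$ of a dlt pair, one may ask whether Corollary \ref{dlt} holds assuming only that $K_X+S+\Delta$ is pseudo-effective and $S\preceq A+M$. This is not settled here.
\end{remark}

\end{document}
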